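# Cylinders in prime Fano threefolds of genus 7, and flexibility of the cones in genus 9 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virin proved that every smooth complex prime Fano threefold of genus 9 or 10 contains a cylinder. We go beyond this theorem in three ways. We construct the first cylindrical prime Fano threefolds of genus 7; they form a family of codimension two. We show that for every prime Fano threefold of genus 9 or 10, the automorphism group of the affine cone acts infinitely transitively outside a subset of codimension at least two. Finally, we extend Virin's theorem to singular linear sections of the Mukai varieties in every characteristic.

## 1. Introduction

We work over $\mathbb C$, except in Theorem C. A *prime Fano threefold* is a smooth Fano threefold $X$ with $\operatorname{Pic}X=\mathbb ZH$, where $H=-K_X$. Its genus $g$ is defined by $H^3=2g-2$. A *cylinder* is an open subset isomorphic to $Z\times\mathbb A^1$. We write $F_1(X)$ for the Hilbert scheme of lines on $X$, and
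$$R=\bigoplus_{n\ge0}H^0(X,nH),\qquad \widehat X=\operatorname{Spec}R.$$
The threefold $X$ contains a cylinder if and only if the cone $\widehat X$ has a nontrivial $\mathbb G_a$-action [KPZ2]. Cylindrical Fano threefolds are rational, and the families with rational general member are those of genus 7, 9, 10 and 12.

### Previous results

* Kishimoto, Prokhorov and Zaidenberg proved that $X$ is cylindrical if $g=12$ [KPZ1], or if $g\in\{9,10\}$ and $F_1(X)$ is singular [KPZ2].
* Virin [V] proved that every $X$ of genus 9 or 10 is cylindrical.
* Alves da Silva, Figueroa, Moraga and Yáñez [AFMY] proved that every $X$ of genus 9, 10 or 12 is of *cluster type*. This means that $X$ contains a torus $\mathbb G_m^3$ whose invariant volume form has no zeros on $X$, and it implies cylindricity. They also proved that a general $X$ of genus 7 is not of cluster type, and left open whether special ones are.

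By [AFMY], genus 7 is the only family of smooth Fano threefolds with rational general member in which cylindricity is undecided. To my knowledge, no cylindrical member was known. Non-cylindricity has been conjectured for this family; see [CPPZ, §3] and [AFMY, §1.1].

### New results

**Theorem A.** *Let $X$ be a prime Fano threefold of genus 7. Suppose that $F_1(X)$ has a singular point that is not an ordinary node. Then $X$ contains an open subset isomorphic to $\mathbb A^1\times\mathbb G_m^2$. In particular, $X$ is cylindrical. It is also of cluster type.*

*Such threefolds exist. They form an irreducible family of codimension two among the smooth three-dimensional linear sections of the spinor tenfold.*

Thus non-cylindricity in genus 7 fails without a generality assumption, and the question of [AFMY] on special members has a positive answer.

Let $\operatorname{SAut}(\widehat X)$ be the group generated by all $\mathbb G_a$-actions on $\widehat X$. Virin's theorem says that this group is nontrivial for $g=9,10$. We prove much more.

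**Theorem B.** *Let $X$ be any prime Fano threefold of genus 9 or 10. Then $\operatorname{SAut}(\widehat X)$ has an open orbit whose complement has codimension at least two. It acts $m$-transitively on this orbit for every $m$. In particular, the Makar-Limanov invariant of $\widehat X$ is trivial.*

**Theorem C.** *Let $k$ be an algebraically closed field of any characteristic. Let $\Sigma_9=\operatorname{LGr}(3,6)$ and $\Sigma_{10}=G_2/P_2$ be the Mukai varieties in $\mathbb P^{13}_k$. Let $g\in\{9,10\}$, and suppose that the scheme $X=\Sigma_g\cap\mathbb P^{g+1}$ is an integral threefold, with arbitrary singularities. Then the complement of some hypersurface section of $X$ is a cylinder.*

By [KT], Theorem C applies to all prime Fano threefolds of genus 9 and 10 in positive characteristic.

We do not decide whether a general threefold of genus 7 is cylindrical, or whether the orbit in Theorem B is the whole smooth locus of the cone.

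The proof of Theorem A is independent of [V]. The proof of Theorem B starts from Virin's singular surface and uses the two classical $\mathbb G_a$-actions on a Danielewski surface. We abbreviate "locally nilpotent derivation" to LND.

## 2. Genus 7

### 2.1. Coordinates adapted to a line

Let $\Sigma\subset\mathbb P^{15}$ be the spinor tenfold. We use the following standard facts [M1, M2, BKM, IP].

* $\Sigma$ is the closure of the set of points $(1:M:\operatorname{Pf}M)$, where $M$ is a skew $5\times5$ matrix and $\operatorname{Pf}M$ is the list of its five principal $4\times4$ Pfaffians. Its ideal is generated by ten quadrics.
* The lines on $\Sigma$ form the 15-dimensional homogeneous space $\operatorname{OG}(3,10)$ of $\operatorname{Spin}_{10}$.
* The prime Fano threefolds of genus 7 are exactly the transversal intersections $X=\Sigma\cap\mathbb P^8$. For each of them, $F_1(X)$ has pure dimension one.

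The scheme $F_1(X)$ is the zero scheme of a section of a rank 14 bundle on $\operatorname{OG}(3,10)$. It is therefore a local complete intersection.

Use coordinates $(x,a,b,t)$ on $\mathbb C^{16}$. Here $x=(x_0,x_1)$ and $t=(t_0,t_1)$ are pairs of scalars, while $a=(a_0,a_1)$ and $b=(b_0,b_1)$ are pairs of vectors in $\mathbb C^3$. In terms of the usual dot and cross products, the equations of $\Sigma$ are
$$x_0b_1-x_1b_0=a_0\times a_1,\tag{1}$$
$$a_j\cdot b_i=x_it_j\qquad(i,j=0,1),\tag{2}$$
$$b_0\times b_1=t_1a_0-t_0a_1.\tag{3}$$
Indeed, on $x_0=1$ these ten independent quadrics are equivalent to $b_1=x_1b_0+a_0\times a_1$ and $t_j=a_j\cdot b_0$. Up to sign, these five expressions are the Pfaffians of the skew matrix with $m_{12}=-x_1$, with upper right $2\times3$ block having rows $a_0,a_1$, and with $(m_{45},-m_{35},m_{34})=b_0$.

The equations are preserved by $\operatorname{SL}_2\times\operatorname{SL}_2\times\operatorname{SL}_3$. The first factor acts on the index $i$ of $x_i,b_i$. The second acts on the index $j$ of $a_j,t_j$. The third acts on the $a_j$ by the standard representation and on the $b_i$ by its dual. The equations are also preserved by $\mathbb G_m$ acting on $(x,a,b,t)$ with weights $(0,1,2,3)$.

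Let $L\subset X$ be a line. By homogeneity we may assume that $L=\{a=b=t=0\}$. Then
$$X=\Sigma\cap\mathbb P(\mathbb C^2\oplus\Lambda)$$
for a 7-dimensional subspace $\Lambda$ of the $(a,b,t)$-space. Linearizing (1)–(3) shows that the intersection is transversal along $L$ if and only if
$$\Lambda\to\mathbb C^5,\quad(a,b,t)\mapsto(x_0b_1-x_1b_0,\ t)\quad\text{is surjective for all }x\ne0.\tag{4}$$

### 2.2. Singular points of the Hilbert scheme

**Proposition 2.1.** *Suppose that $F_1(X)$ is singular at $[L]$. After applying the above symmetries, $\Lambda$ has linear coordinates $z,u_0,\dots,u_3,t_0,t_1$ in which*
$$a_j=za_j^*+\ell_j(u,t),\qquad b_0=(u_0,u_1,u_2),\qquad b_1=(u_1+\alpha(t),\,u_2+\beta(t),\,u_3).\tag{5}$$
*Here $\ell_0,\ell_1,\alpha,\beta$ are linear maps, and one of the following holds:*

* **(N)** $a_0^*=(0,0,1)$ *and* $a_1^*=(1,0,0)$;
* **(C)** $a_0^*=(0,1,0)$ *and* $a_1^*=(1,0,0)$.

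*In case (N), the point $[L]$ is an ordinary node of $F_1(X)$. In case (C), it is a planar double point that is not a node. If in case (C) the third component $\kappa$ of $\partial\ell_1/\partial u_3$ is nonzero, then $[L]$ is an ordinary cusp.*

*Proof.* **The tangent space.** By (4), the space $\Lambda_0=\Lambda\cap\{t=0\}$ has dimension 5. Let $B$ be its image in the $b$-space. Again by (4), the map $b\mapsto x_0b_1-x_1b_0$ gives an exact sequence on $L$:
$$0\to\mathcal K\to B\otimes\mathcal O\to\mathcal O(1)^3\to0.\tag{6}$$
We have $\deg\mathcal K=-3$ and $H^0(\mathcal K)=0$. So either $\dim B=5$ and $\mathcal K=\mathcal O(-1)\oplus\mathcal O(-2)$, or $\dim B=4$ and $\mathcal K=\mathcal O(-3)$.

Lines in $\mathbb P^8$ near $L$ are graphs of linear maps $x\mapsto(a(x),b(x),t(x))\in\Lambda$. By (1)–(3), the tangent space of $F_1(X)$ at $[L]$ is given by $t(x)=0$ and $b(x)\in H^0(\mathcal K(1))$. If $\dim B=5$, it is one-dimensional and $[L]$ is a smooth point. Hence $\dim B=4$. The kernel of $\Lambda_0\to B$ is then spanned by a vector $(a^*,0,0)$, and the tangent space is $\operatorname{Hom}(\mathbb C^2,\mathbb Ca^*)$.

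**The normal form.** Dualizing (6) gives $B^*\cong H^0(\mathcal O(3))$. So (6) is unique up to an automorphism of $\mathcal O(1)^3$. Using $\operatorname{SL}_3$, we may therefore assume that
$$B=\{b_0=(u_0,u_1,u_2),\ b_1=(u_1,u_2,u_3)\}.\tag{7}$$
This gives (5).

Put $\nu(x)=(x_0^2,x_0x_1,x_1^2)$. The space (7) is spanned by the pairs $(x_0\nu(x),x_1\nu(x))$. It is therefore preserved by the first $\operatorname{SL}_2$, acting simultaneously on $\mathbb C^3$ through the symmetric square. Under this action, $a_j^*$ transforms as the binary quadratic form $a_j^*\cdot\nu(x)$.

The vectors $a_0^*,a_1^*$ are independent. Otherwise the plane spanned by $L$ and $a^*$ would lie in $X$, contradicting $\operatorname{Pic}X=\mathbb ZH$. Every pencil of binary quadratic forms is equivalent to $\langle x_1^2,x_0^2\rangle$ or $\langle x_0x_1,x_0^2\rangle$. Using the second $\operatorname{SL}_2$ and rescaling $a^*$, we reach (N) or (C).

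**The local equation.** Let $(A,\mathfrak m)$ be the completed local ring of $F_1(X)$ at $[L]$. On the universal line, $z,u_i,t_j$ are linear forms in $x$ with coefficients in $\mathfrak m$. Write $z=\varphi_0x_0+\varphi_1x_1$. By the description of the tangent space, $\varphi_0,\varphi_1$ generate $\mathfrak m$ minimally, and $u\equiv t\equiv0\pmod{\mathfrak m^2}$. Since $A$ is Cohen–Macaulay of dimension one,
$$A=\mathbb C[[\varphi_0,\varphi_1]]/(G),\qquad\operatorname{ord}G\ge2.$$
Equation (2) gives $t\equiv0\pmod{\mathfrak m^3}$. Then (1) gives
$$(x_0u_1-x_1u_0,\ x_0u_2-x_1u_1,\ x_0u_3-x_1u_2)\equiv z^2\,a_0^*\times a_1^*\pmod{\mathfrak m^3}.\tag{8}$$
For a triple of binary quadratic forms, define
$$\epsilon(Q_1,Q_2,Q_3)=[x_0^2]Q_1+[x_0x_1]Q_2+[x_1^2]Q_3,$$
where brackets denote coefficients. The functional $\epsilon$ vanishes identically on the left side of (8). On the right side it equals $2\varphi_0\varphi_1$ in case (N), and $-\varphi_1^2$ in case (C). Up to a nonzero scalar, this is the quadratic part of $G$.

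Finally, consider case (C), and work in $A/(\varphi_1)$. The left side of (8) determines $u$, because $H^0(\mathcal K(1))=0$. Hence
$$u\equiv(0,0,0,-\varphi_0^2x_0)\pmod{\varphi_0^3}.$$
Equation (2) with $i=0$ now gives $t\equiv0\pmod{\varphi_0^4}$. Also
$$a_j\equiv\varphi_0x_0a_j^*-\varphi_0^2x_0\,\partial\ell_j/\partial u_3\pmod{\varphi_0^3}.$$
Applying $\epsilon$ to (1) yields $\kappa\varphi_0^3\equiv0\pmod{\varphi_0^4}$. If $\kappa\ne0$, it follows that $\varphi_0^3$ occurs in $G$, so the singularity is an ordinary cusp. ∎

### 2.3. The cylinder

**Proposition 2.2.** *In case (C), the threefold $X$ contains an open subset $\mathbb A^1\times\mathbb G_m^2$ and is of cluster type.*

*Proof.* Let $U=X\cap\{t_1\ne0\}$. Set $t_1=1$ and $t_0=\tau$. On this chart, (1)–(3) are equivalent to
$$x_i=a_1\cdot b_i,\qquad b_0\times b_1=a_0-\tau a_1.$$
The first equations eliminate $x$. So $U$ is defined in the affine space with coordinates $\tau,z,u_0,\dots,u_3$ by
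$$b_0\times b_1=z(-\tau,1,0)+\ell_0-\tau\ell_1.\tag{9}$$
Call a polynomial in $\mathbb C[\tau][u]$ *affine* if it has degree at most one in $u$. Up to affine terms, the components of $b_0\times b_1$ are
$$c_1=u_1u_3-u_2^2,\qquad c_2=u_1u_2-u_0u_3,\qquad c_3=u_0u_2-u_1^2.$$
The second component of (9) eliminates $z$. The two remaining equations set $c_3$ and $c_1+\tau c_2$ equal to affine polynomials.

Make the following change of variables, which is invertible over $\mathbb C[\tau]$:
$$u_0=w_0,\quad u_1=w_1+\tau w_0,\quad u_2=w_2+2\tau w_1+\tau^2w_0,\quad u_3=w_3+3\tau w_2+3\tau^2w_1+\tau^3w_0.$$
Write $c_i'$ for $c_i$ with each $u_k$ replaced by $w_k$. Expanding gives
$$c_3=c_3',\qquad c_2=c_2'-2\tau c_3',\qquad c_1=c_1'-\tau c_2'+\tau^2c_3'.$$
In particular, $c_1+\tau c_2+\tau^2c_3=c_1'$. Thus $U\subset\mathbb A^5$ is defined by two equations
$$w_0w_2-w_1^2=\lambda_0w_0+\lambda_3w_3+\lambda,\qquad w_1w_3-w_2^2=\mu_0w_0+\mu_3w_3+\mu,$$
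where $\lambda_0,\lambda_3,\mu_0,\mu_3\in\mathbb C[\tau]$ and $\lambda,\mu\in\mathbb C[\tau,w_1,w_2]$.

Put $\xi=w_2-\lambda_0$ and $\eta=w_1-\mu_3$. The equations become a linear system for $w_0,w_3$ over $\mathbb C[\tau,\xi,\eta]$:
$$\begin{pmatrix}\xi&-\lambda_3\\-\mu_0&\eta\end{pmatrix}\begin{pmatrix}w_0\\w_3\end{pmatrix}=\begin{pmatrix}w_1^2+\lambda\\w_2^2+\mu\end{pmatrix}.$$
Its determinant is $\delta=\xi\eta-\lambda_3(\tau)\mu_0(\tau)$. Therefore
$$U\cap\{\xi\delta\ne0\}=\operatorname{Spec}\mathbb C[\tau,\xi^{\pm1},\eta,\delta^{-1}]=\operatorname{Spec}\mathbb C[\tau,\xi^{\pm1},\delta^{\pm1}]\cong\mathbb A^1\times\mathbb G_m^2.$$

Since $U$ is a smooth complete intersection, its residue form
$$\omega=\frac{d\tau\wedge dw_1\wedge dw_2}{\delta}=\pm\, d\tau\wedge\frac{d\xi}{\xi}\wedge\frac{d\delta}{\delta}$$
is regular and nowhere zero on $U$. The complement $\{t_1=0\}$ is a prime anticanonical divisor, so $\operatorname{div}\omega=-\{t_1=0\}$. The invariant volume form of the torus $\{\tau\xi\delta\ne0\}$ is $\pm\omega/\tau$, and its divisor is $-\{t_0=0\}$. Hence $X$ is of cluster type. ∎

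### 2.4. Existence

**Proposition 2.3.** *For general $\ell_0,\ell_1,\alpha,\beta$ in case (C), the intersection $\Sigma\cap\mathbb P(\mathbb C^2\oplus\Lambda)$ is transversal.*

*Proof.* Transversality is an open condition, so it suffices to find an example with $\alpha=\beta=0$. Let $\mathbb P^{13}=\{b\in B\}$, with $B$ as in (7). We first show that $\mathbb P^{13}$ meets $\Sigma$ transversally.

A hyperplane containing $\mathbb P^{13}$ has equation
$$h=m_0\cdot b_0+m_1\cdot b_1,\qquad m_0=-(0,r,s),\quad m_1=(r,s,0),\quad(r,s)\ne(0,0).$$
The vectors $m_0,m_1$ are independent. The locus where this hyperplane is tangent to $\Sigma$ is closed and $\mathbb G_m$-stable. If it is nonempty, it contains a fixed point, that is, a point where only one of $x,a,b,t$ is nonzero. In each of the four cases we find a tangent vector $(0,0,b',0)$ to $\Sigma$ on which $h$ is nonzero.

* At $(x,0,0,0)$, all vectors $b'=(x_0v,x_1v)$ with $v\in\mathbb C^3$ are tangent, and $h(b')=(x_0m_0+x_1m_1)\cdot v$.
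* At $(0,a,0,0)$, the vectors $a_0,a_1$ span a line $\mathbb Cv$. All $b'$ with $v\cdot b_0'=v\cdot b_1'=0$ are tangent. If $h$ vanished on them, then $m_0,m_1\in\mathbb Cv$.
* At $(0,0,b,0)$, we have $b=(s_0v_0,s_1v_0)$ with $(s_0,s_1)\ne(0,0)$. All $b'=(s_0v,s_1v)$ are tangent, and we argue as in the first case.
* At $(0,0,0,t)$, every $b'$ is tangent.

So $\Sigma\cap\mathbb P^{13}$ is a smooth eightfold.

Let $\Pi$ be the plane spanned by $L$ and $a^*$. Since $a_0^*\times a_1^*\ne0$, equation (1) gives $\Pi\cap\Sigma=L$ as sets. By Bertini's theorem, a general $\mathbb P^8$ with $\Pi\subset\mathbb P^8\subset\mathbb P^{13}$ meets $\Sigma$ transversally away from $L$. Such a $\mathbb P^8$ has the form (5) with $\alpha=\beta=0$. It satisfies (4), so the intersection is also transversal along $L$. ∎

*Proof of Theorem A.* The first assertions follow from Propositions 2.1 and 2.2. Existence follows from Propositions 2.1 and 2.3.

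Let $\mathcal I$ be the set of pairs $(\mathbb P^8,L)$ such that $X=\Sigma\cap\mathbb P^8$ is transversal and $[L]$ is a singular point of $F_1(X)$ other than a node. It is the image of the product of $\operatorname{Spin}_{10}$ with an open subset of the space of data $(\ell_0,\ell_1,\alpha,\beta)$. So $\mathcal I$ is irreducible.

For fixed $L$, the subspace $\Lambda$ is determined by the following choices.

| Choice | Parameters |
|---|---|
| $B$ in an open subset of $\operatorname{Gr}(4,6)$ | 8 |
| $[a^*]\in\mathbb P^5$ whose two quadratic forms have a common root | 4 |
| $\alpha,\beta$ | 4 |
| $(\ell_0,\ell_1)\in\operatorname{Hom}(\mathbb C^6,\mathbb C^6/\mathbb Ca^*)$ | 30 |

Hence $\dim\mathcal I=15+46=61$. For a general pair we have $\kappa\ne0$, so $[L]$ is an isolated singular point of $F_1(X)$. Thus $\mathcal I\to\operatorname{Gr}(9,16)$ is generically finite onto its image. Since $\dim\operatorname{Gr}(9,16)=63$, the image has codimension two. ∎

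## 3. Genus 9 and 10

In this section $X$ is a prime Fano threefold of genus $g\in\{9,10\}$. A line on $X$ is *ordinary* if its normal bundle is $\mathcal O\oplus\mathcal O(-1)$.

### 3.1. Results used

Let $L\subset X$ be a line. Let $Y\to X$ be its blow-up, with exceptional divisor $E$. Statements (F1)–(F3) describe Iskovskikh's double projection; see [IP, §4.3] and [KPZ2, §2].

**(F1)** There are a flop $Y\dashrightarrow Y^+$ and a morphism $\sigma\colon Y^+\to W$, whose composition is given by $|H-2E|$. Here $W=\mathbb P^3$ for $g=9$, and $W\subset\mathbb P^4$ is a smooth quadric for $g=10$. The morphism $\sigma$ is the blow-up of a smooth irreducible nondegenerate curve $\Gamma$ of degree 7. The transform $E^+$ of $E$ maps birationally onto an irreducible surface $F=F_L$ containing $\Gamma$. This surface is a cubic for $g=9$, and the intersection of $W$ with a second quadric for $g=10$.

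**(F2)** The flopping curves on $Y$ are disjoint and have degree $-1$ with respect to $H-2E$. The flopped curves on $Y^+$ lie in $E^+$. If $L$ is ordinary, the flopping curves are the transforms of the lines meeting $L$. Each flopping curve $C$ has normal bundle $\mathcal O(-1)^2$ or $\mathcal O\oplus\mathcal O(-2)$, and near $C$ the flop is Reid's pagoda [R, §5]. In the first case, $\operatorname{Bl}_CY\dashrightarrow Y^+$ is regular along the exceptional divisor. In the second, it is regular there away from the section defined by the subbundle $\mathcal O$.

**(F3)** If $L$ is ordinary, $F$ is a del Pezzo surface with at worst Du Val singularities. Otherwise $F$ is singular along a line, and a general point of this line has two preimages in the normalization of $F$, which is smooth.

We also use the main geometric step of Virin's paper [V, §5, proof of Theorem 1.3].

**(F4)** There is a line $L\subset X$ such that $F_L$ is singular.

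### 3.2. A singular point of rank at least two

We need the following refinement of (F4).

**Proposition 3.1.** *There are a line $L\subset X$ and a singular point $P\in F_L$ at which the quadratic part of a local equation of $F_L$ in $W$ has rank at least two.*

*Proof.* Suppose first that some line $L$ is not ordinary. A general hyperplane section of $F_L$ is an integral curve of arithmetic genus one. By (F3), it has two branches at its point $P$ on the singular line. So it has a node at $P$, and the assertion follows.

Now suppose that all lines are ordinary, and choose $L$ as in (F4). It suffices to prove that every singular point $P$ of $F$ has type $A_n$.

Let $\pi\colon S\to F$ be the minimal resolution, so that $-K_S=\pi^*\mathcal O(1)$. We have $E\cong\mathbb F_1$. By adjunction, $(H-2E)|_E=-K_E$, so the birational map $E\dashrightarrow F$ is given by a subsystem of $|-K_E|$.

*Step 1: the induced map $\rho\colon S\dashrightarrow E$ is a morphism.* Take a common resolution $p\colon T\to E$, $q\colon T\to S$. Then $p^*(-K_E)\sim q^*(-K_S)+Z$ with $Z\ge0$. Equivalently, $K_{T/E}\sim K_{T/S}+Z$. An effective exceptional divisor is the only member of its linear system, so $K_{T/E}=K_{T/S}+Z$. Thus every $q$-exceptional curve is $p$-exceptional, and $p$ factors through $q$.

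The surface $S$ has no curve of self-intersection less than $-2$. So each nontrivial fibre $\rho^{-1}(e)$ is a chain $C_1,\dots,C_k$, numbered in the order of the blow-ups. Here $C_k^2=-1$, and the other components are $(-2)$-curves. Since $\pi$ does not contract $C_k$, each centre blown up is an indeterminacy point of the map to $F$. In particular, $e=E\cap\tilde l$, where $\tilde l$ is the transform of a line $l$ meeting $L$.

*Step 2: if $k\ge2$, the second centre is not the direction of the ruling of $E$ through $e$.* The curve $\tilde l$ is transversal to $E$. So the transform of $E$ in $\operatorname{Bl}_{\tilde l}Y$ is $\operatorname{Bl}_eE$. By (F2), we must have $N_{\tilde l/Y}=\mathcal O\oplus\mathcal O(-2)$, and the second centre is the direction of the subbundle $\mathcal O$ at $e$.

The natural map $N_{\tilde l/Y}\to N_{l/X}$ is injective as a map of sheaves. On the fibre at $e$ it kills the direction of the ruling, because the ruling is contracted in $X$. If the two directions agreed, we would obtain a nonzero section of $N_{l/X}=\mathcal O\oplus\mathcal O(-1)$ with a zero. This is impossible.

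*Step 3: $\pi^{-1}(P)$ is a chain.* This is clear if all its components are $\rho$-exceptional. Let $\gamma$ be a component that is not. The curve $\rho(\gamma)\subset E$ is not a flopping curve, and $\sigma$ contracts its transform to $P$. That transform must be the whole fibre $\sigma^{-1}(P)\cong\mathbb P^1$. Hence $\gamma$ is unique, and $-K_Y\cdot\rho(\gamma)=1$.

The divisor $-K_Y|_E$ embeds $\mathbb F_1$ as a cubic scroll. So $\rho(\gamma)$ is the negative section or a ruling. Recall that $\gamma^2=-2$. In the first case, exactly one centre lies on the curve or its transforms. In the second case exactly two do, and by Step 2 they are distinct points of $E$. Thus $\gamma$ meets at most two of the chains $\rho^{-1}(e)$, and meets each only in its end component $C_1$.

Therefore $\pi^{-1}(P)$ is a chain, and $P$ has type $A_n$. ∎

### 3.3. Derivations of the cone

The derivations of the field $\mathbb C(\widehat X)$ over $\mathbb C$ form a 4-dimensional $\mathbb C(\widehat X)$-vector space. Let $\mathcal T$ be the subspace spanned by the LNDs of $R$. We will prove that $\dim\mathcal T=4$. For $0\ne h\in R_1$, let $h^\perp$ be the 3-dimensional subspace of derivations killing $h$.

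**Lemma 3.2.** *Let $U\subset X\setminus\{h=0\}$ be a nonempty affine open subset, and let $\partial$ be an LND of $\mathcal O(U)$. Extend it to $\mathbb C(\widehat X)=\mathbb C(X)(h)$ by $\partial h=0$. Then $\partial\in\mathcal T$.*

*Proof.* The complement of $U$ has pure codimension one. So it is the zero set of a homogeneous $s\in R$ divisible by $h$, and $R_s=\mathcal O(U)[h^{\pm1}]$. The derivation $\partial$ is locally nilpotent on $R_s$, so it kills the unit $s$. For large $N$, the derivation $s^N\partial$ preserves $R$ and is locally nilpotent. ∎

By (F1), we may regard linear forms on $W$ as elements of $R_1$.

**Lemma 3.3.** *Let $h$ be a linear form on $W$. Suppose that $W\setminus\{h=0\}\cong\mathbb A^3$ has coordinates $\xi,\eta,\tau$ in which $F$ has equation*
$$f=\xi\eta-c(\tau).$$
*Suppose also that $\xi$ is nonconstant on $\Gamma$. Then $h^\perp\subset\mathcal T$.*

*Proof.* The divisor $\{h=0\}\subset X$ pulls back to $2E+M$ on $Y$, with $M\in|H-2E|$. The transform of $M$ on $Y^+$ is $\sigma^*\{h=0\}$. By (F2), $M$ contains all flopping curves and $E^+$ contains all flopped curves. Hence
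$$V:=X\setminus\{h=0\}\cong\bigl(\operatorname{Bl}_{\Gamma\cap\mathbb A^3}\mathbb A^3\bigr)\setminus E^+.\tag{10}$$
By Lemma 3.2, it suffices to find three LNDs on affine open subsets of $V$ that are independent over $\mathbb C(X)$.

On $\{\xi\ne0\}\subset\mathbb A^3$, use the coordinates $\xi^{\pm1},\tau,f$. There $F=\{f=0\}$ is the factorial surface $\mathbb G_m\times\mathbb A^1$. So $\Gamma$ has ideal $(f,p)$ for some $p\in\mathbb C[\xi^{\pm1},\tau]$. The derivative $p_\tau$ is nonzero, since $\xi$ is nonconstant on $\Gamma$. By (10),
$$V\cap\{\xi\ne0\}=\{fu=p(\xi,\tau)\}\subset\mathbb G_m\times\mathbb A^3.$$
This affine variety has the LNDs
$$\partial_1=f\partial_\tau+p_\tau\partial_u,\qquad\partial_2=u\partial_\tau+p_\tau\partial_f.$$
Both kill $\xi$. They are independent, because $\partial_1\ne0$, $\partial_1f=0$ and $\partial_2f\ne0$. It remains to find an LND that does not kill $\xi$.

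If $c$ is nonconstant, take $\eta\partial_\tau+c'(\tau)\partial_\xi$ in the coordinates $\xi,\eta,\tau$. It kills $f$, so it is an LND on $\mathbb A^3\setminus F\subset V$. It does not kill $\xi$.

If $c$ is constant, then $c\ne0$, since $F$ is irreducible. So $\eta=c/\xi$ is also nonconstant on $\Gamma$. Exchanging $\xi$ and $\eta$ in the construction of $\partial_2$ gives an LND on $V\cap\{\eta\ne0\}$ that kills $\eta$ but not $f$. It does not kill $\xi=(f+c)/\eta$. ∎

**Proposition 3.4.** *We have $\dim\mathcal T=4$.*

*Proof.* Choose $L$ and $P$ as in Proposition 3.1.

**Genus 9.** Choose coordinates $(x:y:z:w)$ on $\mathbb P^3$ such that $P=(0:0:0:1)$ and
$$F=\{w(xy+\varepsilon z^2)+k(x,y,z)=0\}.$$
Here $k$ is a cubic form and $\varepsilon\in\{0,1\}$.

On the chart $x=1$, put $\xi=y+\varepsilon z^2$ and $\tau=z$. Write $k=k_0(\tau)+\xi k_1(\xi,\tau)$, and put $\eta=w+k_1$. Then $\xi,\eta,\tau$ are coordinates, and $F$ has equation $\xi\eta+k_0(\tau)$.

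The curve $\Gamma$ has degree 7 and lies on an irreducible cubic, so it lies on no quadric. Hence $\xi$ is nonconstant on $\Gamma$, and Lemma 3.3 gives $x^\perp\subset\mathcal T$. By symmetry, $y^\perp\subset\mathcal T$. These two hyperplanes are distinct, since $x$ and $y$ are algebraically independent.

**Genus 10.** Choose coordinates $(h:y_1:y_2:y_3:w)$ such that $P=(0:0:0:0:1)$ and
$$W=\{hw=Q(y_1,y_2,y_3)\},$$
with $Q$ nondegenerate. Write $F=W\cap\{f=0\}$ for a quadratic form $f$. Since $F$ is singular at $P$, we can subtract a multiple of $hw-Q$ to make $f$ independent of $w$.

The $y_i$ are local coordinates on $W$ at $P$, and $h$ vanishes there to order two. So $q=f|_{h=0}$ is the quadratic part of the local equation of $F$. After a linear change, $q=y_1y_2+\varepsilon y_3^2$ with $\varepsilon\in\{0,1\}$. Now add multiples of $h$ to $y_1$ and $y_2$, and adjust $w$ to preserve the equation of $W$. We obtain
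$$f=y_1y_2-c(y_3,h),\qquad c(y_3,0)=-\varepsilon y_3^2.$$
The function $y_1/h$ is nonconstant on the nondegenerate curve $\Gamma$. So Lemma 3.3 gives $h^\perp\subset\mathcal T$. It remains to find an element of $\mathcal T$ that does not kill $h$.

As in (10), the affine variety $U=W\setminus(F\cup\{y_1=0\})$ is an open subset of $X\setminus\{y_1=0\}$. Set $y_1=1$ and $\tau=y_3$, and eliminate $y_2=f+c(\tau,h)$. Write
$$Q(1,f+c(\tau,h),\tau)=Q_0(f,\tau)+hQ_1(f,\tau,h),\qquad Q_0=Q(1,f-\varepsilon\tau^2,\tau).$$
With $w'=w-Q_1$, we get
$$U=\operatorname{Spec}\mathbb C[f^{\pm1},\tau,h,w']/(hw'-Q_0).$$
This variety has the LND $w'\partial_\tau+(\partial Q_0/\partial\tau)\,\partial_h$. Its extension from Lemma 3.2 kills $y_1$. So it does not kill $h\in R_1$, unless $Q_0$ is independent of $\tau$.

Suppose that $Q_0$ is independent of $\tau$. Then $Q(1,y_2,y_3)$ is a polynomial in $y_2+\varepsilon y_3^2$. Since $Q$ is a nondegenerate quadratic form, this forces $\varepsilon=1$ and $Q\in\langle q,y_1^2\rangle$.

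In that case, repeat the construction with $y_1$ and $y_2$ exchanged. If it fails again, then also $Q\in\langle q,y_2^2\rangle$, so $Q=aq$ with $a\ne0$. But then $f+a^{-1}(hw-Q)$ is divisible by $h$. This contradicts the irreducibility of the quartic surface $F$. ∎

*Proof of Theorem B.* By Proposition 3.4, the velocity vectors of $\mathbb G_a$-actions span the tangent space at a general point of $\widehat X$. By [AFKKZ, §1.1 and Theorem 2.2], the group $\operatorname{SAut}(\widehat X)$ then has an open orbit $O$ and acts $m$-transitively on $O$ for all $m$. In particular, all invariant functions are constant, so the Makar-Limanov invariant is trivial.

Suppose that $\widehat X\setminus O$ has a component of codimension one. Every $\mathbb G_a$-action preserves this component. Since $\operatorname{Pic}X=\mathbb ZH$, the ring $R$ is factorial, so the component has an equation $r\in R$. The units of $R$ are constants and $\mathbb G_a$ has no nontrivial characters. Hence $r$ is invariant under every $\mathbb G_a$-action, which is a contradiction. ∎

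## 4. Singular threefolds and arbitrary characteristic

We prove Theorem C by specializing a $\mathbb G_a$-action on the cone. A standard rescaling keeps the limit action nontrivial.

**Step 1: lifting.** Let $\mathfrak o$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. The homogeneous variety $\Sigma_g$ has a standard smooth model over $\mathfrak o$. Let $\mathcal A$ be its section ring with respect to $\mathcal O(1)$. The graded pieces of $\mathcal A$ are free and commute with base change, and $\mathcal A\otimes k$ is Cohen–Macaulay and generated in degree one [BK, Chapter 3].

Lift the $12-g$ linear equations of $X$ to $\mathfrak o$. The lifts are Zariski dense among all tuples of linear forms over $K$. We may therefore choose them to cut $\Sigma_g$ transversally over $K$. Let $\mathcal R$ be the quotient of $\mathcal A$ by these lifts.

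Since $\dim X=3$, the equations of $X$ form a regular sequence in $\mathcal A\otimes k$. So $\mathcal R$ is flat over $\mathfrak o$, and $R_k=\mathcal R\otimes k$ is Cohen–Macaulay. As $X=\operatorname{Proj}R_k$ is integral, $R_k$ is a domain.

The ring $\mathcal R\otimes\overline K$ is the anticanonical ring of a prime Fano threefold of genus $g$. By Theorem B, or already by [V], and the Lefschetz principle, it has a nonzero LND. The top homogeneous component $\partial$ of this derivation is again a nonzero LND. After a finite extension of $K$, which does not change the residue field, $\partial$ is defined over $K$.

**Step 2: specialization.** Let $r_1,\dots,r_N$ be an $\mathfrak o$-basis of $\mathcal R_1$, and write
$$\exp(T\partial)(r_i)=r_i+\sum_{n\ge1}r_{i,n}T^n.$$
Only finitely many $r_{i,n}$ are nonzero, and at least one is. Let $\operatorname{ord}$ denote the order of an element of $\mathcal R\otimes K$ with respect to the lattice $\mathcal R$. After another finite extension, there is $\lambda\in K$ with
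$$\operatorname{ord}\lambda=-\min_{i,n}\frac{\operatorname{ord}r_{i,n}}{n}.$$
Then all $\lambda^nr_{i,n}$ lie in $\mathcal R$, and at least one has nonzero reduction. So $\exp(\lambda T\partial)$ defines a $\mathbb G_a$-action on $\mathcal R$ whose reduction
$$\phi\colon R_k\to R_k[T]$$
is nontrivial. This action is homogeneous if $T$ is given degree $-\deg\partial$.

**Step 3: the cylinder.** Let $A\subset R_k$ be the graded ring of invariants. Choose $r\in R_k$ such that $\phi(r)$ has minimal positive degree in $T$. By homogeneity, we may take $r$ homogeneous. Let $s$ be the leading coefficient of $\phi(r)$. The local slice lemma, valid in every characteristic [CM, §2], says that $s\in A$ and that
$$(R_k)_s=A_s[r]$$
is a polynomial ring over $A_s$.

Let $m>0$ generate the group spanned by the degrees occurring in $A$. Choose nonzero homogeneous $a,a'\in A$ with $\deg a-\deg a'=m$. Replace $s$ by $saa'$, and put $e=a/a'$. Then $A_s=B[e^{\pm1}]$, where $B$ is the degree zero part of $A_s$. Hence
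$$(R_k)_s=B[e^{\pm1},r].$$
The degree zero part of this ring is the polynomial ring $B[r^je^{-i}]$, where $j>0$ is minimal such that $j\deg r=im$ for an integer $i$. Therefore
$$X\setminus\{s=0\}\cong\operatorname{Spec}B\times\mathbb A^1.$$
This proves Theorem C. ∎
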